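# A short proof of the dynamical counterexamples for the extremal index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadi, Freitas and Freitas used intermittent maps with parameter $0<\alpha<\sqrt5-2$ to construct stationary processes whose extremal index is not the reciprocal of the mean limiting cluster size. We give a short direct proof of both of their theorems, including convergence of the point processes, for all $0<\alpha<1$. The proof rests on ergodicity and on the concavity of the inverse branches. It uses no decay of correlations, inducing, bounded distortion, spectral theory or blocking argument.

## 1. Statement and background

Fix $0<\alpha<1$ and let $T:[0,1]\to[0,1]$ be the Liverani–Saussol–Vaienti map
$$
T(x)=\begin{cases}x(1+2^\alpha x^\alpha),&0\le x<1/2,\\ 2x-1,&1/2\le x\le 1.\end{cases}
$$
Apart from textbook analysis, we use only two standard facts. The first is already needed to define the examples.

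**(F1)** [9, 12, 15] The map $T$ preserves an ergodic probability measure $\mu=h\,dx$. The density $h$ is continuous and positive on $(0,1]$, and $x^\alpha h(x)$ has a finite positive limit at $0$. In particular $\inf h>0$, and $\mu[0,y)\sim C_1y^{1-\alpha}$ as $y\to0$, for some $C_1>0$.

**(F2)** [10, Theorem 4.2] Point processes $N_n$ on $[0,\infty)$ converge in distribution to $N$ if and only if $\mathbb E e^{-\int f\,dN_n}\to\mathbb E e^{-\int f\,dN}$ for every continuous $f\ge0$ of compact support. If $N$ has no fixed atoms, the counts in bounded intervals then converge jointly in distribution.

We write $|A|$ for Lebesgue measure and $\mu(G)=\int G\,d\mu$. For $\zeta\in(0,1]$ put
$$
\rho=\begin{cases}1/(T^p)'(\zeta)&\text{if $\zeta$ is periodic with least period $p$},\\ 0&\text{if $\zeta$ is not periodic}.\end{cases}
$$
Then $\rho<1$, because $T'>1$ on $(0,1]$.

**Theorem 1.** *Let $B_n\subset[0,1]$ be intervals containing $\zeta\in(0,1]$, with $n\mu(B_n)\to\lambda\in(0,\infty)$. Let $y_n\ge 0$ satisfy $ny_n\to0$, and put $U_n=[0,y_n)\cup B_n$. Under $\mu$, the point process*
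$$
N_n=\sum_{j\ge0}\mathbf 1_{U_n}(T^jx)\,\delta_{j/n}
$$
*converges in distribution to the compound Poisson process $N$ with intensity $\lambda(1-\rho)$ and cluster size distribution*
$$
\pi(k)=(1-\rho)\rho^{k-1},\qquad k\ge1.
$$
*For $\rho=0$ this is the Poisson process of intensity $\lambda$.*

The examples of [1] are the processes $X_j=\varphi\circ T^j$, where
$$
\varphi(x)=g(C_1x^{1-\alpha})\,\mathbf 1_{[0,\delta)}(x)+g\big(2h(\zeta)|x-\zeta|\big)\,\mathbf 1_{(\zeta-\delta,\zeta+\delta)}(x).
$$
Here $\delta$ is small, $g$ is a strictly decreasing bijection near $0$, and $\varphi$ attains its maximum $g(0)\le\infty$ at $0$ and $\zeta$. All we need about $\varphi$ is the form of its high level sets. As in [1], for $u<g(0)$ close to $g(0)$ and $s=g^{-1}(u)$,
$$
\{\varphi>u\}=\Big[0,(s/C_1)^{1/(1-\alpha)}\Big)\ \cup\ \Big\{x:|x-\zeta|<\frac{s}{2h(\zeta)}\Big\}.\tag{1}
$$

**Corollary 2** (the theorems of [1, §3.1 and §3.2]). *Let $0<\alpha<1$ and $\zeta\in(0,1)$, and put $\theta=(1-\rho)/2$. Suppose that $n\mu(X_0>u_n)\to\tau>0$. Then $\sum_{j\ge0}\mathbf 1_{\{X_j>u_n\}}\delta_{j/n}$ converges in distribution to the compound Poisson process with intensity $\theta\tau$ and cluster size distribution $\pi$, and*
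$$
\mu\Big(\max_{0\le j<n}X_j\le u_n\Big)\to e^{-\theta\tau}.
$$
*So the extremal index is $\theta$, whereas the reciprocal of the mean of $\pi$ is $2\theta$.*

For non-periodic $\zeta$ this gives $\theta=\frac12$ and a Poisson limit. For periodic $\zeta$ with multiplier $\gamma=(T^p)'(\zeta)$ it gives $\theta=\frac12(1-\gamma^{-1})$ and $\pi(k)=\gamma^{-(k-1)}(1-\gamma^{-1})$.

*Proof.* Each of the two intervals in (1) has $\mu$-measure asymptotic to $s$. Hence $s_n=g^{-1}(u_n)\sim\tau/(2n)$, and the first interval has length $O(n^{-1/(1-\alpha)})=o(1/n)$. Apply Theorem 1 with $\lambda=\tau/2$. The event concerning the maximum is $\{N_n[0,1)=0\}$. ∎

The wording of [1, §3.2] also allows the fixed point $\zeta=1$. There the second interval in (1) is one-sided, so Theorem 1 applies with $\lambda=\tau/3$ and gives $\theta=1/6$. The equal weighting intended in [1], and with it the stated value $\theta=1/4$, is obtained by replacing $2h(1)$ by $h(1)$ in $\varphi$.

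### Previous proofs

The first counterexample of this kind was Smith's regenerative process [14]. Abadi, Freitas and Freitas [1] proved Corollary 2 for $\alpha<\sqrt5-2$ and for points $\zeta$ in the right half of the interval whose orbit avoids $0$. They apply a compound Poisson limit theorem from [5], itself proved by blocking. To check its hypotheses they use three further inputs:

- polynomial decay of correlations for $T$, which causes the restriction on $\alpha$;
- exponential decay of correlations against $L^1$ for an induced map;
- a transfer operator estimate near $0$ from [6].

A shorter derivation by citation is possible. Freitas, Freitas, Todd and Vaienti [6, Theorem 1] proved Theorem 1 for balls $B_n$ and $y_n=0$, for all $\alpha<1$. They also showed that the extremal index at $0$ vanishes [6, Theorem 2(a)]. These two results can be combined to give Corollary 2, so the larger range of $\alpha$ is implicit in their work. That route leaves the difficulty inside [6, Theorem 1], which depends on an inducing theorem, Rychlik's spectral theory [13], and the results of [2, 5].

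Other treatments of rare events for non-uniformly expanding maps use inducing [3, 16], or decay of correlations and blocking [7]. The closest in spirit to ours is that of Zweimüller [17]. He replaces mixing by ergodicity and a compactness condition, uses a duality between hitting and return processes, and reaches intermittent maps through induced Gibbs–Markov maps.

### What is new

The contribution is the proof. It works with $T$ itself, treats both examples at once, and quotes no limit theorem for rare events. There are two main simplifications.

1. One elementary concavity estimate (Lemma 3) controls both short returns and loss of memory. It replaces inducing, distortion bounds and decay of correlations.
2. For test functions with $|f'|\le Kf$, the integrand of the Laplace functional is uniformly Lipschitz under time shifts. The entire point process limit then follows from one linear differential equation (§5).

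Several ingredients are borrowed. The link between convex branches and decreasing densities goes back to Lasota and Yorke [11]; see also [12]. The idea that ergodicity can replace mixing is taken from [17], and the entrance set in §2 appears in [16]. Comparing $\mu$ with $\mu$ conditioned on the target is the method of [8]. The splitting of the target into a returning part and an escaping part comes from [4].

## 2. The neutral point can be discarded

Let $\psi:[0,1]\to[0,\frac12]$ be the inverse of the left branch of $T$, extended continuously to $1$. For $0\le y\le1$,
$$
T^{-1}[0,y)=[0,\psi(y))\cup\Gamma(y),\qquad\text{where }\ \Gamma(y)=\Big[\tfrac12,\tfrac{1+y}2\Big).\tag{2}
$$
Since $\psi(y)\le y$, an orbit can enter $[0,y)$ from outside only through $\Gamma(y)$. The density $h$ is bounded on $[\frac12,1]$, so $\mu(\Gamma(y))=O(y)$. Hence, for every $t>0$,
$$
\mu\{x:T^jx<y_n\text{ for some }0\le j\le nt\}\le\mu[0,y_n)+nt\,\mu(\Gamma(y_n))\to0 .
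$$
It therefore suffices to prove Theorem 1 when $U_n=B_n$, which we assume from now on. By (F1), the intervals $B_n$ shrink to $\zeta$ and $n\,h(\zeta)|B_n|\to\lambda$.

## 3. Concavity and ergodicity

Put $d_k=\psi^k(1)$. With $s=(2d_{k+1})^\alpha\in(0,1]$ we have $d_k=d_{k+1}(1+s)$. The mean value theorem gives
$$
d_{k+1}^{-\alpha}-d_k^{-\alpha}=2^\alpha\,\frac{1-(1+s)^{-\alpha}}{s}\ge\frac\alpha2 .
$$
Thus $d_k$ decreases, $d_k=O(k^{-1/\alpha})$, and $\sum_kd_k<\infty$.

**Lemma 3.** *Let $J\subset[0,1]$ be an interval and let $k\ge0$. There are an interval $J'\supset J$ with $|J'|\le|J|+2d_k$, and a continuous nonincreasing function $v\ge0$ with $v(x)\le|J'|/x$, such that*
$$
\int_{J'}F\circ T^k\,dx=\int_0^1Fv\,dx
$$
*for all bounded measurable $F$. In particular, for $a>0$ and measurable $A\subset[a,1]$,*
$$
|J\cap T^{-k}A|\le\frac{|A|}{a}\,\big(|J|+2d_k\big).\tag{3}
$$

*Proof.* The inverse branches $w$ of $T^k$ are the $k$-fold compositions of $\psi$ and $x\mapsto(1+x)/2$. These two maps are $C^1$, increasing and concave, and hence so is every $w$. The intervals $w[0,1]$ tile $[0,1]$.

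By concavity, $\psi$ maps an interval of length $\ell$ to one of length at most $\psi(\ell)$. The other branch maps it to one of length $\ell/2=\ell\psi(1)\le\psi(\ell)$. By induction, every tile has length at most $d_k$.

Let $J'$ be the union of the tiles that meet $J$, and let $v=\sum w'$, summed over those tiles. The integral identity is a change of variables. The function $v$ is nonincreasing, so $xv(x)\le\int_0^1v=|J'|$. Taking $F=\mathbf 1_A$ gives (3). ∎

Fix $\beta\in(\alpha,1)$ and put $m=m_n=\lceil n^\beta\rceil$. Then
$$
m=o(n)\qquad\text{and}\qquad m^{-1/\alpha}=o(1/n).
$$
The next lemma says that, as seen by almost invariant functions, an interval of length $O(1/n)$ is equidistributed after $m$ steps.

**Lemma 4.** *Let $H_n:[0,1]\to[-1,1]$ be measurable, with $\mu(H_n)=0$ and $\|H_n\circ T-H_n\|_{L^2(\mu)}\to0$. If $J_n$ are intervals of length $O(1/n)$, then*
$$
\int_{J_n}H_n\circ T^m\,dx=o(1/n).
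$$

*Proof.* Every weak limit point of $(H_n)$ in $L^2(\mu)$ is $T$-invariant and has mean zero, so it vanishes by ergodicity. Hence $H_n\to0$ weakly. Fix $j\ge1$, put $a=d_j$, and split the integral according to whether $T^mx\ge a$ or $T^mx<a$.

*The part $T^mx\ge a$.* Testing against $\mathbf 1_{[a,b]}/h$ gives $\int_a^bH_n\,dx\to0$. The convergence is uniform in $b\in[a,1]$, because these integrals are $1$-Lipschitz in $b$. Apply Lemma 3 with $J=J_n$ and $k=m$, obtaining $J_n'$ and $v_n$ with $v_n(a)=O(1/n)$. By the second mean value theorem, for some $b_n\in[a,1]$,
$$
\int_{J_n'}(H_n\mathbf 1_{[a,1]})\circ T^m\,dx=\int_a^1H_nv_n\,dx=v_n(a)\int_a^{b_n}H_n\,dx=o(1/n).
$$
Replacing $J_n'$ by $J_n$ costs at most $2d_m=o(1/n)$.

*The part $T^mx<a$.* Iterating (2) gives
$$
T^{-m}[0,d_j)=[0,d_{j+m})\ \cup\bigcup_{k+l=m-1}T^{-k}\,\Gamma(d_{j+l}),
$$
where $k,l\ge0$. Apply (3) to the sets $\Gamma(d_{j+l})\subset[\frac12,1]$. This yields
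$$
|J_n\cap T^{-m}[0,d_j)|\le d_m+\sum_{k+l=m-1}\big(|J_n|+2d_k\big)d_{j+l}\le|J_n|\sum_{l\ge j}d_l+O(m^{-1/\alpha}).
$$
For the last step, note that each product $d_kd_{j+l}$ has an index at least $(m-1)/2$, and that $\sum_k d_k<\infty$.

Together, the two parts give
$$
\limsup_{n\to\infty}\ n\Big|\int_{J_n}H_n\circ T^m\,dx\Big|\le\sup_n\big(n|J_n|\big)\sum_{l\ge j}d_l .
$$
Let $j\to\infty$. ∎

## 4. Averaging over the target

**Lemma 5.** *Fix $z\in(0,1)$. Let $G_n:[0,1]\to[0,1]$ be measurable functions such that, uniformly on $[0,1]$,*
$$
G_n=z^{\mathbf 1_{B_n}}\cdot(G_n\circ T)+O(1/n).\tag{4}
$$
*Then*
$$
n\int_{B_n}G_n\,d\mu=\lambda\,\frac{(1-\rho)z}{1-\rho z}\,\mu(G_n)+o(1).
$$

*Proof.* Iterating (4) shows that, for $k\ge1$,
$$
G_n(x)=z\,G_n(T^kx)+O(k/n)\qquad\text{if }x\in B_n\text{ and }Tx,\dots,T^{k-1}x\notin B_n.\tag{5}
$$

If $\zeta$ is not periodic, put $R_n=\varnothing$. Otherwise put $R_n=w(B_n)$, where $w$ is the inverse branch of $T^p$ that fixes $\zeta$. In that case $w'(\zeta)=\rho$, and $R_n\subset B_n$ because $0<w'\le1$. In both cases $Q_n=B_n\setminus R_n$ consists of at most two intervals, and $|Q_n|=(1-\rho)|B_n|+o(1/n)$.

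For each fixed $k\ge1$ and all large $n$, the following hold.

- If $T^k\zeta\ne\zeta$, then $B_n\cap T^{-k}B_n=\varnothing$. Indeed, each one-sided limit of $T^k$ at $\zeta$ is either $T^k\zeta$ or the fixed point $1$, and neither equals $\zeta$.
- If $T^k\zeta=\zeta$, then $B_n\cap T^{-k}B_n\subset w^{k/p}(B_n)\subset R_n$. Indeed, a periodic orbit avoids the discontinuity $\frac12$, so $T^k$ is the inverse of $w^{k/p}$ near $\zeta$.

*The returning part.* In the periodic case and for large $n$, the points of $R_n$ first return to $B_n$ at time $p$. By (5) and a change of variables, $\int_{R_n}G_n\,dx=z\int_{B_n}G_nw'\,dx+O(n^{-2})$. Therefore
$$
\int_{R_n}G_n\,dx=\rho z\int_{B_n}G_n\,dx+o(1/n).\tag{6}
$$
In the non-periodic case (6) is trivial.

*The escaping part.* Fix $r\ge1$. For large $n$ we have $B_n\subset[\zeta/2,1]$, and no point of $Q_n$ returns to $B_n$ before time $r$. By (3),
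$$
\sum_{k=1}^m|Q_n\cap T^{-k}B_n|\le\sum_{k=r}^m|B_n\cap T^{-k}B_n|\le\frac{2|B_n|}{\zeta}\Big(m|B_n|+2\sum_{k\ge r}d_k\Big).
$$
Since $m|B_n|\to0$ and $r$ is arbitrary, the left side is $o(1/n)$. So (5) holds with $k=m$ on all of $Q_n$ except a set of measure $o(1/n)$.

By (4), the functions $H_n=G_n-\mu(G_n)$ satisfy $|H_n\circ T-H_n|\le\mathbf 1_{B_n}+O(1/n)$. Thus Lemma 4 applies to each interval of $Q_n$, and
$$
\int_{Q_n}G_n\,dx=z\int_{Q_n}G_n\circ T^m\,dx+o(1/n)=(1-\rho)z\,|B_n|\,\mu(G_n)+o(1/n).\tag{7}
$$

Adding (6) and (7) gives
$$
(1-\rho z)\int_{B_n}G_n\,dx=(1-\rho)z\,|B_n|\,\mu(G_n)+o(1/n).
$$
Multiply by $nh(\zeta)/(1-\rho z)$ and use the continuity of $h$ at $\zeta$. ∎

## 5. Proof of Theorem 1

Let $f:[0,\infty)\to(0,\infty)$ be $C^1$ and equal to a constant multiple of $e^{-t}$ for large $t$. Then $|f'|\le Kf$ for some $K$.

It suffices to prove convergence of the Laplace functionals for such $f$. Indeed, let $f_0\ge0$ be continuous with compact support, and let $\eta>0$. Smoothing $f_0$ and adding $\frac\eta2e^{-t}$ gives such an $f$ with $|f-f_0|\le\eta e^{-t}$. Replacing $f_0$ by $f$ changes the Laplace functionals of $N_n$ and $N$ by $O(\eta)$, uniformly in $n$, because
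$$
\mathbb E\int e^{-t}dN_n=\frac{\mu(B_n)}{1-e^{-1/n}}\to\lambda=\mathbb E\int e^{-t}dN .
$$

Put $z(t)=e^{-f(t)}$. The Laplace functional of the compound Poisson process $N$ is $\mathbb Ee^{-\int f\,dN}=e^{-\int_0^\infty\kappa}$, where
$$
\kappa(t)=\lambda(1-\rho)\Big(1-\sum_{k\ge1}\pi(k)z(t)^k\Big)=\lambda(1-\rho)\,\frac{1-z(t)}{1-\rho z(t)} .
$$
For $t\ge0$ define
$$
S_{n,t}=\sum_{j\ge0}f(t+j/n)\,\mathbf 1_{B_n}\circ T^j,\qquad G_{n,t}=e^{-S_{n,t}},\qquad L_n(t)=\mu(G_{n,t}).
$$
We must show that $L_n(0)\to e^{-\int_0^\infty\kappa}$.

By the choice of $f$,
$$
|\partial_tG_{n,t}|\le KS_{n,t}\,e^{-S_{n,t}}\le K.\tag{8}
$$
Separating the term $j=0$ gives
$$
G_{n,t}=z(t)^{\mathbf 1_{B_n}}\cdot(G_{n,t+1/n}\circ T).\tag{9}
$$
So, for each fixed $t$, the functions $G_{n,t}$ satisfy (4) with $z=z(t)$. By (9), the invariance of $\mu$, and Lemma 5,
$$
n\big(L_n(t+1/n)-L_n(t)\big)=\Big(\frac1{z(t)}-1\Big)\,n\int_{B_n}G_{n,t}\,d\mu=\kappa(t)L_n(t)+o(1).\tag{10}
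$$

The left side of (10) is the derivative of $\Lambda_n(t)=n\int_t^{t+1/n}L_n(s)\,ds$, and $|\Lambda_n-L_n|\le K/n$ by (8). Hence
$$
\varepsilon_n:=\Lambda_n'-\kappa\Lambda_n\to0\quad\text{pointwise.}
$$
Both $1/z(t)-1$ and $\kappa(t)$ are $O(e^{-t})$. So the first equality in (10) gives $|\varepsilon_n(t)|\le Ce^{-t}$, with $C$ independent of $n$. Also, for each $n$ we have $S_{n,t}\to0$ uniformly as $t\to\infty$, so $\Lambda_n(t)\to1$.

Integrate the derivative of $\Lambda_n(t)e^{-\int_0^t\kappa}$ over $[0,\infty)$. By dominated convergence,
$$
e^{-\int_0^\infty\kappa}-\Lambda_n(0)=\int_0^\infty\varepsilon_n(t)\,e^{-\int_0^t\kappa}\,dt\longrightarrow0 .
$$
Thus $L_n(0)\to e^{-\int_0^\infty\kappa}$, and Theorem 1 follows from (F2). ∎

**Remark (the missing mass).** The same identities recover the observation in [1] that the mean cluster size at level $u_n$ does tend to $1/\theta$. In Corollary 2, suppose that the orbit of $\zeta$ avoids $0$. Group successive exceedances into one cluster when they are at most $p$ steps apart, taking $p=1$ for non-periodic $\zeta$. For large $n$, an exceedance is the last of its cluster exactly when the orbit lies in $Z_n=[\psi(y_n),y_n)\cup Q_n$. By (2) and invariance,
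$$
\mu[\psi(y_n),y_n)=\mu(\Gamma(y_n))=o(1/n).
$$
By the ergodic theorem, the long-run mean cluster size is $\mu(U_n)/\mu(Z_n)$, which tends to $2/(1-\rho)=1/\theta$. The clusters near $0$ carry half of all exceedances, but by §2 they are too rare to appear in the limit.
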